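\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NS}{\mathbb{S}}
\newcommand{\elli}{\mathcal{A}_{|D|}}
\newcommand{\ECH}{\operatorname{ECH}}
\newcommand{\SFH}{\operatorname{SFH}}
\newcommand{\HF}{\widehat{\operatorname{HF}}}
\newcommand{\PD}{\operatorname{PD}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The Weinstein conjecture for elliptic contact forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

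\begin{document}

\begin{abstract}
We study closed Reeb orbits of contact forms on the elliptic tangent bundle. In dimension three the Reeb vector field vanishes along the singular link, so the problem is to find an orbit in its complement. We prove that there always is one if the manifold has no $\NS^1\times\NS^2$ summand and is not $\NS^3$. No overtwistedness, invariance or non-degeneracy is assumed. The argument also applies to $b^k$-contact forms with toroidal critical set.

Neither hypothesis on the manifold can be dropped, and the conjecture can fail even for overtwisted forms. Regularising our counterexamples gives overtwisted contact foliations with no leafwise contractible Reeb orbit, which answers questions of del Pino--Presas and del Pino--Witte.

We also prove the conjecture in dimensions five and seven whenever the singular locus is non-empty.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
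\tableofcontents

\section{Introduction}

A contact form with poles can often be read as a regular contact form on a Lie algebroid. For poles along a hypersurface one uses the $b^k$-tangent bundle. For logarithmic poles along a codimension-two submanifold $D$ one uses the elliptic tangent bundle, which originates in generalised complex geometry \cite{CG18}. In both cases there is a Reeb vector field on a closed manifold, and the Weinstein conjecture asks for a non-constant closed orbit.

For smooth contact forms in dimension three, the conjecture was proved by Hofer \cite{Hof93} in the overtwisted and reducible cases, and by Taubes \cite{Tau07} in general. Miranda and Oms \cite{MO21} extended Hofer's theorem to $b^k$-contact forms that are invariant near the poles. Del Pino and Witte \cite{dPW22} removed the invariance by passing to a foliation, the \emph{regularisation}, and applying \cite{dPP18}. For elliptic forms their argument needs invariance again, because the orbit found in the regularisation may project to a point. The elliptic conjecture was thus left open, even for overtwisted forms.

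Our main result is the elliptic counterpart of Taubes' theorem:

\begin{theorem}\label{thm:main}
Let $M$ be a closed connected $3$-manifold and let $\alpha$ be an elliptic contact form with singular link $D$. Then at least one of the following holds:
\begin{itemize}
\item There is a closed Reeb orbit in $M\setminus D$.
\item $M$ is diffeomorphic to $\#^j(\NS^1\times\NS^2)$ for some $j\geq0$.
\item Some embedded sphere meets $D$ transversely in exactly one point.
\end{itemize}
\end{theorem}

The case $j=0$ stands for $\NS^3$. A sphere as in the last item is non-separating, so it can only occur if $M$ has an $\NS^1\times\NS^2$ summand.

\subsection{Cylindrical ends}

Near $D$ the form $\alpha$ is asymptotic to a translation-invariant contact form on $T^2\times\RR$. We call this a \textbf{cylindrical end} (Definition \ref{def:ends}). Each such end has a preferred slope, that of its dividing curves. Theorem \ref{thm:main} is deduced from:

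\begin{theorem}\label{thm:ends}
Let $N$ be a compact, connected, irreducible $3$-manifold whose boundary is a non-empty union of tori. Let $\alpha$ be a contact form with cylindrical ends on its interior, and let $M$ be the Dehn filling of $N$ along the dividing slopes. If $M$ is not of the form $\#^j(\NS^1\times\NS^2)$, then $\alpha$ has a closed Reeb orbit that is not contractible in $M$.
\end{theorem}

A $b$-contact form may have no closed orbit away from its critical set \cite{MO21,FMOP23}. Theorem \ref{thm:ends} gives a topological condition that rules this out:

\begin{corollary}\label{cor:bk}
Let $(Y,Z,\alpha)$ be a closed $b^k$-contact $3$-manifold. Let $U$ be an irreducible component of $Y\setminus Z$, bounded by tori on which the dividing set has no contractible component. Then $U$ contains a closed Reeb orbit, unless its Dehn filling along the dividing slopes is some $\#^j(\NS^1\times\NS^2)$.
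\end{corollary}

The closest earlier result is due to Colin, Ghiggini and Honda \cite{CGH24}. They identify sutured embedded contact homology with sutured Floer homology, and deduce that a sutured contact manifold without closed orbits is a product. Their isomorphism is our main input. It does not apply directly, because making a cylindrical end sutured changes the flow and can create closed orbits. We deal with this in two steps. First, we bound the action of the relevant orbits independently of the depth at which the end is modified. Second, we use finite covers to find orbits that are homologically unable to escape to infinity.

\subsection{Counterexamples}

\begin{theorem}\label{thm:examples}
For every $j\geq0$, the manifold $\#^j(\NS^1\times\NS^2)$ carries an elliptic contact form with no non-constant closed Reeb orbit. For $j\geq1$ it can be chosen to be overtwisted in the complement of $D$.
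\end{theorem}

Hence the elliptic version of Hofer's theorem for overtwisted forms is false. Together with Theorem \ref{thm:main} we obtain:

\begin{corollary}
Let $M$ be a closed, connected, orientable $3$-manifold with no $\NS^1\times\NS^2$ summand. The Weinstein conjecture holds for all elliptic contact forms on $M$ if and only if $M\neq\NS^3$.
\end{corollary}

Del Pino and Presas \cite[\S3]{dPP18} asked for a contact foliation whose open leaves are overtwisted and whose closed orbits all lie in tight leaves. Del Pino and Witte \cite[\S6]{dPW22} asked whether the orbit produced by an overtwisted leaf can fail to be contractible in its own leaf. One example answers both questions:

\begin{corollary}\label{cor:foliation}
There is a codimension-one contact foliation of a closed $4$-manifold, with both open and compact leaves, such that:
\begin{itemize}
\item Every open leaf is overtwisted and has no closed Reeb orbit.
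\item Every compact leaf is a tight $3$-torus with no contractible Reeb orbit.
\end{itemize}
\end{corollary}

\subsection{Higher dimensions}

Above dimension three the flow on $D$ is no longer trivial, and the problem becomes easier:

\begin{theorem}\label{thm:higher}
Let $\alpha$ be an elliptic contact form on a closed manifold of dimension $2n+1\geq5$, with $D\neq\emptyset$. Then $D$ contains a non-empty closed invariant submanifold of dimension $2n-3$ on which the flow is an ordinary Reeb flow. In particular, there is a non-constant closed orbit in dimensions $5$ and $7$.
\end{theorem}

Two cases are not settled here. From dimension nine onwards, Theorem \ref{thm:higher} only reduces the problem to the classical Weinstein conjecture. In dimension three, we do not know what happens when a sphere meets $D$ once and $M$ also has a summand other than $\NS^1\times\NS^2$. The Floer groups we use vanish in that situation.

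\subsection{Organisation of the paper}

Section \ref{sec:elliptic} describes the ends of elliptic contact forms and their regularisation. Section \ref{sec:orbits} produces closed orbits out of sutured Floer homology, and Section \ref{sec:covers} shows that some finite cover has enough of it. The existence theorems are proved in Section \ref{sec:Weinstein} and the counterexamples are built in Section \ref{sec:examples}. The results we quote from Floer theory are stated in Appendix \ref{sec:recap}. We use standard $3$-manifold topology, including the consequences of geometrisation, as presented in \cite{AFW15}.

\section{Elliptic contact forms}\label{sec:elliptic}

\subsection{The definition}

An \textbf{elliptic divisor} on $M$ is an ideal of functions, locally generated by a definite Morse--Bott function that vanishes along a codimension-two submanifold $D$. The vector fields preserving it are the sections of the \textbf{elliptic tangent bundle} $\elli$. In polar coordinates $(r,\theta)$ normal to $D$, a frame is $r\partial_r,\partial_\theta,\partial_{x_3},\dots,\partial_{x_{2n+1}}$.

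A form $\alpha\in\Omega^1(\elli)$ is an \textbf{elliptic contact form} if $\alpha\wedge(d\alpha)^n$ is nowhere zero as a section of $\det\elli^*$. Its Reeb vector field is smooth on $M$ and tangent to $D$.

\subsection{Cylindrical ends}

Let $N$ be a compact connected $3$-manifold with non-empty toroidal boundary. We identify its interior with $\widehat N:=N\cup(\partial N\times[0,\infty))$ and write $\sigma$ for the last coordinate. Sets such as $\{\sigma\leq c\}$ are understood to contain the compact core.

\begin{definition}\label{def:ends}
A contact form $\alpha$ on $\widehat N$ has \textbf{cylindrical ends} if, for each torus $T\subset\partial N$, there are $u\in C^\infty(T)$ and $\beta\in\Omega^1(T)$ such that:
\begin{itemize}
\item $\alpha_\infty:=u\,d\sigma+\beta$ is a contact form on $T\times\RR$.
\item $\alpha-\alpha_\infty$ tends to zero, with all its derivatives, as $\sigma\to\infty$.
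\item The \textbf{dividing set} $u^{-1}(0)$ has no contractible component.
\end{itemize}
\end{definition}

The contact condition says that $u\,d\beta+\beta\wedge du$ is an area form. So $u$ vanishes transversely, and it vanishes somewhere by Stokes' theorem. The dividing set on $T$ thus consists of $2m\geq2$ parallel essential curves. We call curves of this slope \textbf{meridians}. We write $\Gamma\subset\partial N$ for the whole dividing set and $M$ for the Dehn filling of $N$ along the meridians.

\begin{example}\label{ex:elliptic}
Let $\alpha$ be an elliptic contact form on $M^3$, with $D\neq\emptyset$. It orients $M\setminus D$ and hence $M$. Around each component of $D$, the Morse--Bott lemma then gives coordinates $(r,\theta,\varphi)$ in which the divisor is $\langle r^2\rangle$. With $\sigma=-\log r$, the form $\alpha$ converges exponentially to
\begin{equation}\label{eq:limit}
\alpha_\infty=u(\varphi)\,d\sigma+v(\varphi)\,d\theta+w(\varphi)\,d\varphi,\qquad uv'-vu'\neq0.
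\end{equation}
So $\alpha$ has cylindrical ends, the meridians are those of $D$, and the filling is $M$. The Reeb vector field of $\alpha_\infty$ is a multiple of $v'\partial_\sigma-u'\partial_\theta$. In particular, that of $\alpha$ vanishes on $D$.
\end{example}

\begin{example}\label{ex:bk}
Near the critical set $\{z=0\}$, a $b^k$-contact form reads $u\,dz/z^k+\beta$ with smooth coefficients. Taking $d\sigma=\pm dz/z^k$ shows that it has cylindrical ends on any component $U$ as in Corollary \ref{cor:bk}.
\end{example}

\subsubsection{Normal form}

Our model end is $T\times\RR$, with coordinates $\psi\in\RR/2\pi m\ZZ$ and $\theta\in\RR/2\pi\ZZ$ on $T$, and with contact form
\[
\lambda:=\cos\psi\,d\sigma+\sin\psi\,d\theta .
\]

\begin{lemma}\label{lem:normal}
Let $\alpha$ have cylindrical ends. Each end can be parametrised by $T\times[-1,\infty)$ so that $\alpha=f\lambda$, where $f$ converges with all its derivatives to a positive function $g(\psi,\theta)$. The $\theta$-circles are meridians.
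\end{lemma}
\begin{proof}
We first normalise $\alpha_\infty$, following \cite{Gir91}. Choose coordinates on $T$ such that $u$ is a positive multiple of $\cos\psi$, and such that $\alpha_\infty$ and $\lambda$ induce the same orientation. After rescaling, the two forms have the same $d\sigma$-coefficient. The contact condition is linear in $\beta$, so they are joined by a segment of $\sigma$-invariant contact forms. The resulting Gray isotopy commutes with translations. We may therefore assume that $\alpha_\infty=g\lambda$.

Next, cut off $\alpha-\alpha_\infty$ far out in the end. The linear homotopy to the resulting form is through contact forms. Its Gray vector field tends to zero with all its derivatives. Hence it is complete, and its conformal factor tends to $1$ with all its derivatives. A shift of $\sigma$ finishes the proof.
\end{proof}

\subsubsection{Convexity}

\begin{lemma}\label{lem:convex}
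Let $F(\sigma)$ be positive. Along a Reeb orbit of $F\lambda$, the function $\sigma$ has no local maximum at a point where $F'>0$.
\end{lemma}
\begin{proof}
The Reeb flow is given by $\dot\sigma=F^{-1}\cos\psi$, $\dot\theta=F^{-1}\sin\psi$ and $\dot\psi=-F'F^{-2}\sin\psi$. If $\dot\sigma=0$, then $\ddot\sigma=F'F^{-3}$.
\end{proof}

\subsection{Regularisation}\label{ssec:reg}

In the setting of Example \ref{ex:elliptic}, take $N$ to be the real oriented blow-up of $D$. Allowing $r$ to be negative gives a closed manifold $2N$, made of two copies of $N$ glued by $\theta\mapsto\theta+\pi$. The gluing is isotopic to the identity, so $\pi_1(N)\to\pi_1(2N)$ is injective. The form $\alpha$ pulls back to a $b$-contact form on $2N$.

Extend $r$ to a defining function of $\partial N\subset2N$, and let $s$ be the coordinate of $\NS^1$. The compact regularisation \cite[\S4]{dPW22} is the foliation $\ker(dr+r\,ds)$ of $2N\times\NS^1$. On its leaves $d\sigma=ds$, so $\alpha$ lifts to a smooth leafwise contact form. There are two kinds of leaves:
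\begin{itemize}
\item The open leaves are graphs, and each is a copy of $(M\setminus D,\alpha)$.
\item The compact leaves are the $3$-tori $T\times\NS^1$, with the form \eqref{eq:limit} and $s$ in place of $\sigma$. Their Reeb orbits are straight lines in the $(s,\theta)$-tori.
\end{itemize}

\section{Closed orbits from sutured Floer homology}\label{sec:orbits}

Throughout this section $\alpha$ has cylindrical ends and is normalised as in Lemma \ref{lem:normal}. We regard $(N,\Gamma)$ as a sutured manifold.

\begin{definition}
The pair $(N,\Gamma)$ is \textbf{concentrated} if any two $\mathrm{Spin}^c$ structures in the support of $\SFH(-N,-\Gamma)$ differ by an element of $\ker(H_1(N)\to H_1(M))$.
\end{definition}

Our goal is:

\begin{proposition}\label{prop:orbit}
If $(N,\Gamma)$ is not concentrated, then $\alpha$ has a closed Reeb orbit whose class in $H_1(M)$ is non-zero.
\end{proposition}

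We compare $\alpha$ with a sutured contact form, inside a closed manifold and below a fixed action. Closed manifolds are used in a similar way in the invariance proofs for sutured ECH \cite{CGH10,KS22}.

\subsection{The conical form}

Choose a positive multiple $\alpha_0$ of $\alpha$ that equals $e^\sigma\lambda$ on $\{\sigma\geq-1\}$. By Lemma \ref{lem:convex}, all its closed orbits lie in $\{\sigma<-1\}$. After a perturbation supported there, $\alpha_0$ is non-degenerate.

On the ends, set $z=e^\sigma\cos\psi$, $p=e^\sigma\sin\psi$ and $\theta'=\theta+\psi$. Then
\[
\alpha_0=dz+p\,d\theta' .
\]
Cutting the ends along $\max(|z|,|p|)=1$ therefore gives a sutured contact manifold $N_0$. It has $R_\pm=\{z=\pm1\}$ and sutures $\{z=0,\ |p|=1\}$, so it is a copy of $(N,\Gamma)$. Its completion in the sense of \cite{CGHH11} is $(\widehat N,\alpha_0)$. We fix a generic tailored almost complex structure $J$ on $\RR\times\widehat N$.

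\begin{lemma}\label{lem:class}
If $(N,\Gamma)$ is not concentrated, then $\ECH(N_0,\alpha_0,B)\neq0$ for some $B\in H_1(N)$ with non-zero image in $H_1(M)$.
\end{lemma}
\begin{proof}
Choose two elements of the support of $\SFH$ and a homomorphism $\zeta:H_1(M)\to\ZZ/n$ that does not vanish on their difference. Attach product $1$-handles to $N_0$ until the suture is connected. Then attach two more, so as to increase the genus of $R_\pm$ by one. Call the result $N^+$.

The group $H_1(N^+)$ is the sum of $H_1(N)$ and one copy of $\ZZ$ per handle. Extend $\zeta$ to it, with value $1$ on a loop running over one of the last two handles. Then $\zeta$ is surjective on both $H_1(R_+)$ and $H_1(R_-)$. The mapping class group of a surface with one boundary component acts transitively on the surjections of its first homology onto $\ZZ/n$. So there is a diffeomorphism $\Phi:R_+\to R_-$, standard near the boundary, that preserves $\zeta$. This means that $\zeta$ vanishes on the subgroup $K_\Phi$ of Theorem \ref{thm:CGH}.

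By that theorem, $\zeta$ takes at least two values on the classes in which $\ECH(N^+)$ is non-zero. Product handles change neither homology theory, so the same is true for $N_0$. One of the two values is non-zero.
\end{proof}

\subsection{Closed models}\label{ssec:models}

Let $V$ be the union of the filling solid tori, with collars $T\times[0,1]$ on which $\partial V=\{\sigma=0\}$. The plane field $\ker\lambda$ has the nowhere-vanishing section $\partial_\psi$. Its Gauss map $T\to\NS^2$, in a trivialisation of $TV$, thus has degree zero and extends over $V$. By \cite{Eli89}, there is a contact form $\kappa$ on $V$ that equals $e^\sigma\lambda$ on the collars.

Fix a smooth family of functions $F_\ell:[-1,\infty)\to(0,\infty)$, $\ell\geq0$, such that
\[
F_\ell'>0,\qquad F_0=e^\sigma,\qquad F_\ell=e^\sigma\ \text{ for }\sigma\leq0,\qquad F_\ell=e^{\sigma-\ell}\ \text{ for }\sigma\geq\ell+1 .
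\]
Note that $1\leq F_\ell\leq e$ on $[0,\ell+1]$. Given $\rho>1$, identify $M$ with $\{\sigma\leq\ell+\rho\}\cup V$. Let $\mu_\ell$ be the contact form that equals $\alpha_0$ on $\{\sigma\leq0\}$, $F_\ell\lambda$ on the rest of the ends, and $e^\rho\kappa$ on $V$.

By Lemma \ref{lem:convex}, a closed orbit of $\mu_\ell$ that leaves $\{\sigma<-1\}$ must reach the part of $V$ beyond the collars. It then either stays in $V$ or crosses a collar. Its action is therefore at least $ce^\rho$, where $c>0$ depends only on $\kappa$. We conclude:
\begin{equation}\label{eq:short}
\text{the closed orbits of $\mu_\ell$ of action less than $ce^\rho$ are those of $\alpha_0$.}
\end{equation}
An arbitrarily small rescaling supported in $V$ makes $\mu_\ell$ non-degenerate, and preserves \eqref{eq:short} once $c$ is slightly decreased. Such a perturbation is understood whenever we take the ECH of $\mu_\ell$.

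\subsubsection{Confinement}

\begin{lemma}\label{lem:confine}
Given $L>0$, the following holds for all large $\rho$. Below action $L$, the ECH chain complexes of $(M,\mu_0)$ and $(N_0,\alpha_0)$ coincide, for an almost complex structure on $\RR\times M$ that equals $J$ on $\{\sigma\leq\rho\}$.
\end{lemma}
\begin{proof}
The generators agree by \eqref{eq:short}. It suffices to show that, in both manifolds, the holomorphic curves between them project into a compact subset of $\widehat N$ that depends only on $L$. Let $C$ be an irreducible such curve and let $t$ be the symplectisation coordinate. On the part of $C$ over $\{\sigma\leq\rho\}$, Stokes' theorem gives
\begin{equation}\label{eq:energy}
\int_Cd\alpha_0<L,\qquad\int_{C\cap\{a\leq t\leq a+1\}}dt\wedge\alpha_0<L\quad\text{for all }a.
\end{equation}

Endow $\widehat N$ with the complete metric $\alpha_0^2+d\alpha_0(\cdot,J\cdot)$. Let $U_x$ be the set swept out by the unit ball around $x$ under the Reeb flow for times in $[-L,L]$. Outside $N_0$, the structure $J$ is $z$-invariant. Where $|p|\geq1$, it is the lift of a flat conical K\"ahler structure in the coordinates $(p,\theta')$. So, for $x$ far out in the ends, the triples $(U_x,\alpha_0,J)$ form a precompact family up to isomorphism.

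We claim that there is $\delta>0$ such that, if $C$ passes over such a point $x$, then its $d\alpha_0$-area over $U_x$ is at least $\delta$. Suppose not. Translate a sequence of offending curves so that they pass through $(0,x)$. By \eqref{eq:energy} their areas are locally bounded. Gromov compactness for currents \cite[\S2]{Hut14} gives a limit that passes through the base point and has zero $d\alpha_0$-area. It is tangent to $\partial_t$ and to the Reeb direction, so it contains the product of $\RR$ with a Reeb segment of length $2L$. This contradicts the second inequality in \eqref{eq:energy}.

The sets $U_x$ are relatively compact and leave every compact set as $x$ does. We can thus choose more than $L/\delta$ large values of $\sigma$ such that the sets $U_x$ based at different values are disjoint. Take $\rho$ so large that they all lie in $\{\sigma\leq\rho\}$. The curve $C$ is connected and has an end over $N_0$. If it reached the largest of these values it would cross them all, contradicting the first inequality in \eqref{eq:energy}.
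\end{proof}

\subsubsection{Stretching the end}

We use the ranks $r_\mu(A;a,b)$ of Subsection \ref{ssec:filtered}.

\begin{lemma}\label{lem:stretch}
Suppose that $0<a<b$ are not actions of orbit sets of $\alpha_0$, and that $ce^\rho>2b$. Then $r_{\mu_\ell}(A;a,b)$ does not depend on $\ell$.
\end{lemma}
\begin{proof}
By \eqref{eq:short}, the actions of orbit sets below $2b$ form a finite set that is independent of $\ell$. Choose $K>1$, with $K^2a<b$, such that none of them lies in $[a,Ka]\cup[b/K,b]$. If $\ell'$ is close to $\ell$, Gray stability identifies $\mu_{\ell'}$ with a multiple of $\mu_\ell$ by a function with values in $(K^{-1},K)$. Theorem \ref{thm:HT} then gives
\[
r_{\mu_\ell}(A;a,b)\leq r_{\mu_{\ell'}}(A;Ka,b/K)=r_{\mu_{\ell'}}(A;a,b).
\]
By symmetry, the rank is locally constant.
\end{proof}

\subsection{Proof of Proposition \ref{prop:orbit}}

Take $B$ as in Lemma \ref{lem:class} and let $A\neq0$ be its image in $H_1(M)$. Choose $a$ such that a non-zero class of $\ECH(N_0,\alpha_0,B)$ is represented below action $a$.

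Let $\chi:\RR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1/3]$ and equal to $1$ on $[2/3,\infty)$. For large $\ell$, define a contact form $\nu_\ell$ on $M$ as follows:
\begin{itemize}
\item On $\{\sigma\leq\ell/3\}$ it equals $\alpha$.
\item On $\{\ell/3\leq\sigma\leq2\ell/3\}$ it equals $f_\ell\lambda$, where $f_\ell=(1-\chi(\sigma/\ell))f+\chi(\sigma/\ell)$.
\item On $\{2\ell/3<\sigma\leq\ell+1\}$ it equals $G(\sigma)\lambda$, where $G'>0$ and $G$ runs from $1$ to $e$.
\item Elsewhere it equals $\mu_\ell$.
\end{itemize}
The ratio $\nu_\ell/\mu_\ell$ takes values in $(K^{-1},K)$ for a constant $K$ that depends on neither $\ell$ nor $\rho$.

Fix $b>K^2a$. We may assume that $a$ and $b$ are not actions of orbit sets of $\alpha_0$. For large $\rho$, Lemma \ref{lem:confine} gives $r_{\mu_0}(A;a,b)\geq1$. Lemma \ref{lem:stretch} then gives $r_{\mu_\ell}(A;a,b)\geq1$ for every $\ell$. By Theorem \ref{thm:HT}, every non-degenerate multiple of $\nu_\ell$ that is close to it has an orbit set in class $A$ of action less than $Ka$. One of its orbits is homologically non-trivial. By Arzel\`a--Ascoli, $\nu_\ell$ itself has a closed orbit $\gamma_\ell$ with
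\[
\int_{\gamma_\ell}\nu_\ell\leq Ka,\qquad 0\neq[\gamma_\ell]\in H_1(M).
\]
The argument for \eqref{eq:short} shows that $\gamma_\ell\subset\{\sigma\leq2\ell/3\}$. If some $\gamma_\ell$ lies in $\{\sigma\leq\ell/3\}$, it is the desired orbit of $\alpha$.

Otherwise, since their speeds and periods are uniformly bounded, the loops $\gamma_\ell$ escape to infinity in the ends. Translate them back and pass to a subsequence. The derivative $\partial_\sigma f_\ell$ tends to zero, so they converge to a closed Reeb orbit of a $\sigma$-invariant form $f_\infty\lambda$ on $T\times\RR$. Invariance implies that $f_\infty\lambda(\partial_\sigma)=f_\infty\cos\psi$ is constant along this orbit. Hence $\psi$ does not take all values on it, and the orbit is homotopic to a multiple of the meridian. The same is then true of $\gamma_\ell$ for large $\ell$ in the subsequence, which contradicts $[\gamma_\ell]\neq0$. \qed

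\section{Sutured Floer homology in finite covers}\label{sec:covers}

This section is purely topological. A finite connected cover $M'\to M$ restricts to a cover $(N',\Gamma')\to(N,\Gamma)$, and $M'$ is the filling of $N'$ along its meridians. If $N$ is irreducible, so is $N'$.

\begin{proposition}\label{prop:covers}
Suppose that $N$ is irreducible and that $(N',\Gamma')$ is concentrated for every finite connected cover $M'\to M$. Then $M\cong\#^j(\NS^1\times\NS^2)$ for some $j\geq0$.
\end{proposition}

We keep these hypotheses for the rest of the section. If a meridian has finite order in $\pi_1(N)$, then $N$ is a solid torus and $M=\NS^1\times\NS^2$. So we may assume that all meridians have infinite order. Every $(N',\Gamma')$ is then taut.

\subsection{The Thurston norm}

\begin{lemma}\label{lem:norm}
For every $h\in H^1(M';\ZZ)$, the restriction $h|_{N'}$ has zero Thurston norm. It is dual to a union of tori and of annuli bounded by meridians.
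\end{lemma}
\begin{proof}
Since $(N',\Gamma')$ is concentrated, $h$ vanishes on all differences of elements of the support. The first claim now follows from Theorem \ref{thm:FJR}. Take a norm-minimising surface without spheres, whose boundary curves are essential and coherently oriented on each torus. They are meridians, because $h$ vanishes on meridians. In particular, no component is a disc.
\end{proof}

\subsection{Torsion}

\begin{lemma}\label{lem:orient}
Every $M'$ has a finite cover $M''$ such that:
\begin{itemize}
\item Each irreducible summand of $M'$ is a summand of $M''$.
\item The cores of the filling tori of $M''$ can be oriented to form a rationally null-homologous link.
\end{itemize}
\end{lemma}
\begin{proof}
Let $M''$ correspond to the subgroup of loops that have even intersection with every embedded sphere. An irreducible summand has trivial $\pi_2$, so its loops have zero intersection with all spherical classes. This gives the first item.

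We claim that no meridian is freely homotopic in $N''$ to its inverse. Such a homotopy would project to an essential singular annulus in $N'$, with both ends on one meridian $\theta\subset T$. By the characteristic submanifold theorem \cite{JS79}, it can be deformed to a vertical annulus in a Seifert piece $Q$ of $N'$. So $\theta$ is a fibre of $Q$, and the track of the base point is a loop in $Q$ that reverses the orientation of the base. The orientation character of the base is dual to disjoint arcs with both ends on the boundary circle below $T$. The vertical annuli over these arcs cap off to spheres in $M'$, and the track meets their union an odd number of times. This is impossible, because the track lifts to a loop in $M''$.

We can therefore orient the meridians of $N''$ so that freely homotopic ones have matching orientations. Orient the cores accordingly. By Lemma \ref{lem:norm}, $H_2(M'')$ is generated by tori in $N''$ and by capped-off meridional annuli. The former miss the link, and the latter meet it in two points of opposite signs.
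\end{proof}

\begin{lemma}\label{lem:torsion}
Let $P$ be an irreducible summand of $M$. Then every finite cover $P'$ of $P$ has torsion-free first homology.
\end{lemma}
\begin{proof}
Pulling $P'$ back along the collapse $M\to P$ gives a cover $M'$ that has $P'$ as a summand. Pass to $M''$ as in Lemma \ref{lem:orient}. If $H_1(P')$ has torsion, then so does $H_1(M'')$, and $M''$ has at least two torsion $\mathrm{Spin}^c$ structures. By Lemma \ref{lem:link}, the support of $\SFH(-N'',-\Gamma'')$ has an element over each of them. So $(N'',\Gamma'')$ is not concentrated, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:covers}}

Suppose that $M$ has an irreducible summand $P\neq\NS^3$. Write $q:\pi_1(N)\to\pi_1(M)\to\pi_1(P)$ for the induced surjection.

Let $1\neq g\in\pi_1(P)$. By residual finiteness, $g$ survives in a finite quotient. Let $H\subset\pi_1(P)$ be the preimage of the cyclic group it generates there. Then $g$ is non-zero in the abelianisation of $H$, which is torsion-free by Lemma \ref{lem:torsion}. We have shown:
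\begin{equation}\label{eq:detect}
\text{every $g\neq1$ lies in a finite-index subgroup $H$ with a map $h:H\to\ZZ$, $h(g)\neq0$.}
\end{equation}
In particular, $\pi_1(P)$ is infinite and $P$ is aspherical.

Let $Q$ be a piece of the JSJ decomposition of $N$. We claim that:
\begin{itemize}
\item If $Q$ is hyperbolic, then $q(\pi_1(Q))$ is trivial.
\item If $Q$ is Seifert over an orbifold of negative Euler characteristic, then $q$ kills the regular fibre.
\end{itemize}
Otherwise, \eqref{eq:detect} gives a cover $M'$, a class $h\in H^1(M';\ZZ)$ and a component $Q'\subset N'$ over $Q$ with the following property. In the first case $h|_{Q'}\neq0$, and in the second $h$ is non-zero on the fibre of $Q'$. Either way, $h|_{Q'}$ has positive Thurston norm. The norm is additive along incompressible tori \cite[Proposition 3.5]{EN85}, so this contradicts Lemma \ref{lem:norm}.

We now define a quotient $G_Q$ of each $\pi_1(Q)$. In the first case, $G_Q$ is trivial. In the second, we kill the fibre and the kernel of $q$ on each torus of $\partial Q$. The result is the fundamental group of a compact $2$-orbifold. Any other piece is a solid torus or an interval bundle over the torus or the Klein bottle. For these we set $G_Q=q(\pi_1(Q))$, which is virtually abelian of rank at most two. In all cases $H_3(G_Q;\QQ)=0$.

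To a JSJ torus $T$ we assign $q(\pi_1(T))$, which injects into the adjacent groups $G_Q$. Since $\partial N\neq\emptyset$, at least one adjacent piece is covered by the claim, so this group is cyclic. Let $G$ be the fundamental group of the resulting graph of groups. By Mayer--Vietoris, $H_3(G;\QQ)=0$.

The map $q$ factors through $G$, and the meridians are trivial in $G$. Hence $\pi_1(M)\to\pi_1(P)$ factors through $G$ as well. As $P$ is aspherical, the collapse $M\to P$ must have degree zero. But it has degree one. \qed

\section{The Weinstein conjecture for singular contact forms}\label{sec:Weinstein}

\subsection{Cylindrical ends and the $b^k$-setting}

\begin{proof}[Proof of Theorem \ref{thm:ends} and Corollary \ref{cor:bk}]
By Proposition \ref{prop:covers}, there is a finite cover $M'\to M$ for which $(N',\Gamma')$ is not concentrated. The lift of $\alpha$ has cylindrical ends. By Proposition \ref{prop:orbit}, it has a closed orbit that is non-zero in $H_1(M')$. Its projection is a closed orbit of $\alpha$ that is not contractible in $M$. The corollary follows from Example \ref{ex:bk}.
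\end{proof}

\subsection{The elliptic setting in dimension three}

It remains to deal with reducible link exteriors, for which we use the regularisation.

\begin{theorem}[{\cite[Theorem 1]{dPP18}}]\label{thm:dPP}
Consider a leafwise contact form on a foliation of a closed manifold by $3$-dimensional leaves. If some leaf is overtwisted or has $\pi_2\neq0$, then there is a closed Reeb orbit that is contractible in the ambient manifold.
\end{theorem}

The orbit is contractible because, in both cases, it is obtained as a limit of circles on a leafwise finite-energy plane; see also \cite[\S6]{dPW22}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $D=\emptyset$, this is \cite{Tau07}. If the exterior $N$ of $D$ is irreducible, apply Example \ref{ex:elliptic} and Theorem \ref{thm:ends}.

Otherwise $\pi_2(M\setminus D)\neq0$, and Theorem \ref{thm:dPP} applies to the foliation of Subsection \ref{ssec:reg}. If the orbit lies in an open leaf, we are done. If it lies in a compact leaf $T\times\NS^1$, then it is a closed straight line in an $(s,\theta)$-torus. Being contractible in $2N\times\NS^1$, it has no $s$-component. So a non-zero power of the meridian $\theta$ is trivial in $\pi_1(2N)$, and hence in $\pi_1(N)$.

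By the loop theorem, $T$ has a compressing disc in $N$. Its slope is $\theta$, because the kernel of $H_1(T;\QQ)\to H_1(N;\QQ)$ has rank at most one. Adding a meridian disc of $D$ gives a sphere that meets $D$ exactly once.
\end{proof}

\subsection{The elliptic setting in higher dimensions}

The argument parallels the one for dividing sets of $b$-contact forms in \cite{CO22,dPW22}.

\begin{proof}[Proof of Theorem \ref{thm:higher}]
Passing to a double cover of a neighbourhood of $D$, we assume that $D$ is cooriented. Let $\Theta$ be a connection form on its normal circle bundle $E$. Along $D$ we have $\alpha=u_1\,d\log r+u_2\Theta+\beta$. The contact condition says that
\[
\hat\alpha:=u_1\,ds+u_2\Theta+\beta
\]
is a contact form on $E\times\NS^1$. It is invariant under the free $T^2$-action, with moment map $u=(u_1,u_2)$, and its Reeb vector field projects to that of $\alpha$ on $D$. By contact reduction \cite[\S7.7]{Gei08}, $u^{-1}(0)\subset D$ is a closed invariant submanifold of dimension $2n-3$, and the flow on it is the Reeb flow of $\beta$. We must show that it is not empty.

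Suppose that $u$ never vanishes. Let $X\neq0$ be a generator of the action. Wherever $\hat\alpha(X)=0$, we have $d(\hat\alpha(X))=-\iota_Xd\hat\alpha\neq0$. Hence $u/|u|:D\to\NS^1$ is a submersion, and therefore onto. Its fibre $W=\{u_2=0,\ u_1>0\}$ is a non-empty closed manifold of dimension $2n-2>0$. Along $W$, the contact condition for $\hat\alpha/u_1$ reads
\[
ds\wedge d(u_2/u_1)\wedge\Theta\wedge\big(d(\beta/u_1)\big)^{n-1}\neq0 .
\]
So $d(\beta/u_1)$ is an exact symplectic form on $W$, which contradicts Stokes' theorem.

For $n=2$, the set $u^{-1}(0)$ is a union of closed orbits. For $n=3$, we apply \cite{Tau07}.
\end{proof}

\section{Elliptic contact forms without closed orbits}\label{sec:examples}

\subsection{The three-sphere}\label{ssec:sphere}

We start from a plane without closed geodesics, of the kind used in \cite[\S3]{dPP18}. Choose $F(\sigma)$ with $F'>0$, equal to $e^\sigma$ for $\sigma\ll0$ and to $1-e^{-2\sigma}$ for $\sigma\gg0$. Then $F^2(d\sigma^2+d\theta^2)$ extends to a smooth metric on $\RR^2$. Away from the fibre over the origin, the Liouville form of its unit cotangent bundle $\RR^2\times\NS^1$ is $F\lambda$, with $m=1$. It has no closed orbit, by Lemma \ref{lem:convex}.

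With $r=e^{-\sigma}$, the form near infinity is
\[
(1-r^2)(-\cos\psi\,d\log r+\sin\psi\,d\theta).
\]
This is an elliptic contact form on the manifold obtained by collapsing the $\theta$-circles at $r=0$. These circles generate $\pi_1(\RR^2\times\NS^1)$, so that manifold is $\NS^3$.

By Lemma \ref{lem:convex}, each orbit crosses $\{\sigma=0,\ \cos\psi>0\}$ at most once. Flowing out small discs in this surface and applying Darboux's theorem, we find any number of disjoint invariant tubes
\begin{equation}\label{eq:tube}
(\RR\times\mathbb{D}^2,\ dz+p\,d\vartheta),\qquad 0\leq p<p_0 .
\end{equation}
Here $(\sqrt{2p},\vartheta)$ are polar coordinates on the disc.

\subsection{An overtwisted plug}

We now modify such a tube by a circle-invariant construction, in the spirit of Lutz \cite{Lut77}.

\begin{lemma}\label{lem:plug}
After $0$-surgery on an unknot, the tube \eqref{eq:tube} carries an elliptic contact form such that:
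\begin{itemize}
\item It is singular along the core of the surgery and unchanged outside a compact set.
\item It is overtwisted away from that core.
\item It has no non-constant closed Reeb orbit.
\end{itemize}
\end{lemma}
\begin{proof}
Take a disc $\{r\leq r_0\}$ in the strip $0<p<p_0$ of the $(z,p)$-plane, with polar coordinates $z=r\cos\varphi$ and $p=p_*+r\sin\varphi$. We remove the $\vartheta$-circle over its centre and instead treat $(r,\vartheta)$ as polar coordinates around a new circle, parametrised by $\varphi$. This is $0$-surgery on an unknot. The new form will be $H\,d\vartheta+\beta$, where $H$ and $\beta$ live on the punctured strip.

\emph{The function.} Choose:
\begin{itemize}
\item $R(r)$ with $R'>0$ for $r>0$, equal to $a+r^2$ near $0$ and to $r$ near $r_0$, where $0<a<r_0$.
\item A non-increasing $\chi(r)$, equal to $1$ near $0$ and to $0$ near $r_0$.
\item $b(\varphi)\geq0$, supported in $(0,\pi)$, such that $H_0:=p_*+a\sin\varphi-b(\varphi)$ has exactly two zeros, both simple.
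\end{itemize}
Set $H=p$ outside the disc, and
\[
H:=p_*+R(r)\sin\varphi-\chi(r)b(\varphi)
\]
inside. Then $\partial_rH$ has the sign of $\sin\varphi$, while $\partial_\varphi H\neq0$ where $\sin\varphi=0$. So $H$ has no critical points. A closed level curve would therefore have to encircle the puncture. This is impossible, because the ray $\varphi=0$ is itself a level curve. The zero set of $H$ is a single arc with both ends at the puncture.

\emph{The form.} The contact condition is
\[
\mathcal{Q}(\beta):=H\,d\beta+\beta\wedge dH>0 .
\]
Write $H_0=g\sin\psi$, where $g(\varphi)>0$ and $\psi(\varphi)$ is an orientation-preserving diffeomorphism of the circle. Near $r=0$ we take $\beta=g\cos\psi\,d\log r$. There
\[
\mathcal{Q}(\beta)=(g^2\psi'+O(r^2))\,d\log r\wedge d\varphi ,
\]
and all coefficients are smooth in $(r^2,\varphi)$. So the form is elliptic contact along the new circle. Near $r=r_0$ and outside the disc we take $\beta=dz$.

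On $\{H=0\}$ the contact condition is $\beta\wedge dH>0$, which is pointwise and convex. We can thus extend the two choices to a form $\beta_0$ that satisfies it along the zero arc. Then $\mathcal{Q}(\beta_0)>0$ outside a compact subset of $\{0<r<r_0,\ H\neq0\}$. Choose a $2$-form $\omega_+\geq0$, compactly supported in the annulus $0<r<r_0$, such that $\mathcal{Q}(\beta_0)+H^2\omega_+>0$ everywhere. Choose $\omega_-$ with the same integral and of size $O(1/\delta)$, supported within distance $\delta$ of a fixed compact piece of the zero arc. Then $\omega_+-\omega_-=d\eta$ for some $\eta$ compactly supported in the annulus, and
\[
\mathcal{Q}(\beta_0+H\eta)=\mathcal{Q}(\beta_0)+H^2\omega_+-H^2\omega_- .
\]
The last term is $O(\delta)$, so $\beta:=\beta_0+H\eta$ gives a contact form for small $\delta$.

\emph{The dynamics.} The Reeb flow preserves $H$, and it is nowhere tangent to $\partial_\vartheta$ because $dH\neq0$. A closed orbit in $\{p>0\}$ would thus project to a closed level curve, and there is none. The axis $\{p=0\}$ is a single non-closed orbit.

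\emph{Overtwistedness.} Join the axis to the zero arc by an embedded path through $\{H>0\}$ that arrives tangent to $\ker\beta$. Rotating it in $\vartheta$ gives an embedded disc that is tangent to the contact structure along its boundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
Apply Lemma \ref{lem:plug} to $j$ disjoint tubes in the example of Subsection \ref{ssec:sphere}. Each surgery adds a summand $\NS^1\times\NS^2$. The modified tubes are invariant and the flow outside them is unchanged, so there is no non-constant closed orbit.
\end{proof}

\subsection{Contact foliations}

\begin{proof}[Proof of Corollary \ref{cor:foliation}]
Regularise the example with $j=1$ as in Subsection \ref{ssec:reg}. The open leaves are copies of $(M\setminus D,\alpha)$, so they are overtwisted and have no closed orbit. In the compact leaves all orbits are straight lines, so none is contractible. These leaves are then tight by \cite{Hof93}.
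\end{proof}

\appendix
\section{Recap: Floer homologies of sutured manifolds}\label{sec:recap}

All Floer groups have coefficients in $\FF=\ZZ/2$.

\subsection{Filtered embedded contact homology}\label{ssec:filtered}

Let $\mu$ be a non-degenerate contact form on a closed $3$-manifold $M$, and let $A\in H_1(M)$. The group $\ECH^L(\mu,A)$ is the homology of a complex generated by admissible orbit sets of class $A$ and action less than $L$. It does not depend on the almost complex structure \cite[Theorem 1.3]{HT13}. For $a\leq b$, we write $r_\mu(A;a,b)$ for the rank of $\ECH^a(\mu,A)\to\ECH^b(\mu,A)$.

The maps of \cite[Theorem 1.9]{HT13}, applied to pieces of the symplectisation, give:

\begin{theorem}[Hutchings--Taubes]\label{thm:HT}
Let $\mu$ and $\mu'=f\mu$ be non-degenerate, with $K^{-1}<f<K$. If $b\geq K^2a$, then
\[
r_\mu(A;a,b)\leq r_{\mu'}(A;Ka,b/K).
\]
\end{theorem}

Indeed, the cobordisms from $K\mu$ to $\mu'$ and from $\mu'$ to $K^{-1}\mu$ factor the map $\ECH^a(\mu,A)\to\ECH^b(\mu,A)$ through $\ECH^{Ka}(\mu',A)\to\ECH^{b/K}(\mu',A)$.

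\subsection{Sutured embedded contact homology}

The ECH of a sutured contact manifold is defined by the same complex on its completion, using a tailored almost complex structure \cite{CGHH11}. It splits over $H_1$. Sutured Floer homology \cite{Juh06} splits over the relative $\mathrm{Spin}^c$ structures, which form an affine space over $H_1$. Attaching product $1$-handles changes neither theory, compatibly with these splittings \cite{CGHH11,Juh06,Juh10}.

We use the isomorphism between the two theories in its refined form:

\begin{theorem}[\cite{CGH24}]\label{thm:CGH}
Let $(Y,\Gamma,\xi)$ be a sutured contact $3$-manifold with connected suture. Let $\Phi:R_+\to R_-$ be a diffeomorphism that is the standard identification near the suture. Write $i_\pm:R_\pm\to Y$ for the inclusions, and $K_\Phi\subset H_1(Y)$ for the image of $(i_-\circ\Phi)_*-(i_+)_*$. Then, for every $A\in H_1(Y)$,
\[
\bigoplus_{B\in A+K_\Phi}\ECH(Y,\Gamma,\xi,B)\ \cong\bigoplus_{B\in A+K_\Phi}\SFH(-Y,-\Gamma,\mathfrak{s}_\xi+\PD(B)).
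\]
\end{theorem}

\subsection{The support of sutured Floer homology}

\begin{theorem}[{\cite[Proposition 7.7]{FJR11}}]\label{thm:FJR}
Let $(N,\Gamma)$ be a taut balanced sutured manifold whose boundary consists of tori, and let $h\in H^1(N;\ZZ)$. The maximum of $h(\mathfrak{s}-\mathfrak{t})$, over $\mathfrak{s}$ and $\mathfrak{t}$ in the support of $\SFH(N,\Gamma)$, equals the sutured Thurston norm of $h$. In particular, it is at least the Thurston norm of $h$.
\end{theorem}

The statement holds over $\FF$ because the extremal groups have positive rank over $\ZZ$; compare \cite[Theorem 1.4]{Juh08}.

The following consequence of the link Floer spectral sequence is standard. We include the argument to show where the hypothesis is used.

\begin{lemma}\label{lem:link}
Let $D\subset M$ be an oriented, rationally null-homologous link. Let $N$ be its exterior, with a positive even number of meridional sutures on each torus. Then the support of $\SFH(N,\Gamma)$ has an element over each torsion $\mathrm{Spin}^c$ structure $\mathfrak{s}$ of $M$.
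\end{lemma}
\begin{proof}
A sutured diagram of $(N,\Gamma)$ is a multi-pointed Heegaard diagram of the oriented link, with base points $\mathbf{w}$ and $\mathbf{z}$. We take it to be admissible for $\mathbf{w}$. Counting discs that avoid all base points gives $\SFH(N,\Gamma)$ \cite{Juh06}. Counting those that avoid only $\mathbf{w}$ gives, over $\mathfrak{s}$, a sum of $2^{|\mathbf{w}|-1}$ copies of $\HF(M,\mathfrak{s})$ \cite{OS08}. This group is non-zero when $\mathfrak{s}$ is torsion \cite{Lid13}.

On a periodic domain, $n_{\mathbf{z}}-n_{\mathbf{w}}$ is an intersection number with $D$, so it vanishes. The total multiplicity at $\mathbf{z}$ therefore defines a filtration of the second complex over $\mathfrak{s}$. The associated graded complex is the part of the first one lying over $\mathfrak{s}$, which is consequently not acyclic.
\end{proof}

\end{document}
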